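\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\QHDS}{\(\mathbb{Q}\)HD smoothing\xspace}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Smooth curves and QHD smoothings]{Smooth curves on surface singularities and rational homology disk smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beke, Park, Shin and Stipsicz that a normal surface singularity with a rational homology disk smoothing has at most one node in its minimal good resolution graph. A rounding argument in the diagonal lattice produces a smooth curve through the singular point, and an exact sequence attached to this curve bounds the dimension of the smoothing component. No classification of graphs is needed.
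\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Consider a smoothing of a normal complex surface singularity \((X,0)\), that is, a flat family over a disc whose special fiber is \((X,0)\) and whose other fibers are smooth. The second Betti number of its Milnor fiber is the Milnor number \(\mu\). When the Milnor fiber is rationally acyclic, so that in particular \(\mu=0\), one speaks of a \emph{rational homology disk smoothing}, or \QHDS.

The first examples were given by Wahl~\cite{Wahl1981}. They include the cyclic quotients \(\frac{1}{p^2}(1,pq-1)\), which underlie the rational blow-down of Fintushel--Stern~\cite{FS} and the surfaces of general type constructed by Lee--Park~\cite{LP}. Stipsicz--Szab\'o--Wahl~\cite{SSW} deduced from Donaldson's theorem that a \QHDS forces the exceptional lattice to embed in a diagonal lattice of the same rank. Through a long case analysis they then listed the graphs with such an embedding. Bhupal--Stipsicz~\cite{BS} decided which of the star-shaped ones occur, and Wahl~\cite{Wahl2011} conjectured that all singularities with a \QHDS are weighted homogeneous.

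Call a vertex of valency three or more a \emph{node}. The conjecture was settled by the following theorem, of which we give a new proof.

\begin{theorem}[Beke--Park--Shin--Stipsicz {\cite[Theorem~1.1]{BPSS}}]\label{thm:main}
If a normal complex surface singularity has a rational homology disk smoothing, then its minimal good resolution graph has at most one node.
\end{theorem}

As explained in \cite{BPSS}, the earlier results on graphs with at most one node then yield the conjecture.

\begin{corollary}\label{cor:wahl}
Every normal complex surface singularity with a \QHDS is weighted homogeneous.
\end{corollary}

Two proofs of Theorem~\ref{thm:main} have been given, and both first establish Wahl's Rational Conjecture~\cite{Wahl2015}, a cohomological inequality for all rational singularities. The proof in \cite{BPSS} obtains it from logarithmic connections, Deligne's comparison theorem, a vanishing theorem for klt pairs, and a separate study of the curves along which the residue is zero. It finishes with the list of graphs from \cite{SSW}. Park--Shin~\cite{PS} avoid that list. They use an index formula for functions, representations built from differential forms and residues on the index-one cover, and a Riemann--Roch formula for reflexive canonical powers.

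The proof below needs none of these tools. The inequality turns out to be easy when a certain anticanonical cycle has a coefficient equal to one, and the diagonal embedding forces such a coefficient directly. Apart from standard facts on rational singularities, we use only the existence of the embedding and Wahl's numerical formulas for a smoothing. Both are recalled in Section~\ref{sec:qhd}.

\begin{remark*}
We obtain the Rational Conjecture only in the special case of Proposition~\ref{prop:bound}. For the general case see \cite{BPSS,PS}.
\end{remark*}

\subsection{Outline of the proof}

A singularity with a \QHDS is rational. Let \(V\) be its minimal resolution, with canonical divisor \(K\) and \(n\) exceptional curves. Wahl's formulas say that \(h^1(-K)\ge n\) and that the smoothing component has dimension
\[
 h^1(\Theta_V)-2n.
\]
In Section~\ref{sec:sequence} we compute \(h^1(-K)\) from an effective cycle \(Y\) such that \(-K-Y\) is nef.

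Suppose that some exceptional curve has coefficient one in \(Y\). A disc \(C\) transverse to that curve maps to a smooth curve on \(X\), which is the zero set of a function \(h\). In Section~\ref{sec:bound} we contract logarithmic vector fields with \(dh/h\). If the graph has two nodes, the constant function \(1\) is not in the image, and this gives
\[
 h^1(\Theta_V)\le h^1(-K)+n.
\]

In Section~\ref{sec:lattice} the diagonal embedding shows that \(h^1(-K)\le n\), and that in the case of equality \(Y\) does have a coefficient one. Otherwise, division by a power of two and rounding would produce a cycle of arithmetic genus one. So with two nodes \(h^1(\Theta_V)\le 2n\), and the smoothing component cannot have positive dimension.

\subsection{Acknowledgements}

The plan of contradicting Wahl's dimension formula is taken from \cite{BPSS} and \cite{Wahl2015}. Lemma~\ref{lem:Y} is due to Giraud~\cite{Giraud} and Wahl~\cite[\S4]{Wahl2015}; we reprove it with a computation sequence in the manner of Laufer~\cite{Laufer1972}. The equality \(h^1(-K)=n\) for a \QHDS was proved by Park--Shin~\cite{PS}, and an equivalent form of the upper bound for graphs with two nodes is \cite[Proposition~4.1]{BPSS}. The logarithmic derivative of a function also appears in the index formula of \cite[\S3]{PS}. Lemma~\ref{lem:euler} is an infinitesimal version of the fact that a good \(\mathbb{C}^*\)-action makes the graph star-shaped~\cite{OW}. The description of the vertex vectors in Section~\ref{sec:lattice} is the starting point of the analysis in \cite{SSW}. To our knowledge, the choice of the curve \(C\) and the rounding argument are new.

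\section{Computation sequences and the anticanonical bundle}
\label{sec:sequence}

In Sections~\ref{sec:sequence}--\ref{sec:lattice}, \((X,0)\) is a rational surface singularity and \(f\colon (V,E)\to(X,0)\) is its minimal resolution. Write \(E=\sum_{i=1}^nE_i\) and \(K=K_V\). The \(E_i\) are smooth rational curves with normal crossings, and their dual graph \(\Gamma\) is a tree. In particular \(f\) is the minimal good resolution. For a coherent sheaf \(\mathcal{F}\), we write \(H^k(\mathcal{F})\) for the stalk of \(R^kf_*\mathcal{F}\) at \(0\). Thus \(H^2(\mathcal{F})=0\), and we may shrink \(V\) around \(E\) at any time.

A \emph{cycle} is a divisor \(D=\sum_i D_iE_i\) with integer coefficients \(D_i\). Put
\[
 \chi(D)=-\frac{D(D+K)}{2},\qquad q(D)=\frac{D(D+3K)}{2}.
\]
Then \(\chi(E_i)=\chi(E)=1\). A divisor or line bundle is \emph{nef} if its degree on every \(E_i\) is nonnegative. Since \(KE_i=-E_i^2-2\ge0\), the divisor \(K\) is nef. We use three standard facts.

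\begin{enumerate}
\item[(R1)] Every nonzero effective cycle \(D\) has \(\chi(D)\ge1\); see Artin~\cite{Artin}.
\item[(R2)] A nef line bundle on \(V\) is generated by global sections and has \(H^1=0\). A line bundle of degree zero on every \(E_i\) is trivial. See Lipman~\cite[Theorem~12.1]{Lipman}.
\item[(R3)] If \(A\ne0\) is a rational combination of the \(E_i\) and \(-A\) is nef, then all coefficients of \(A\) are positive. This holds because \(E\) is connected and negative definite.
\end{enumerate}

\begin{lemma}\label{lem:Y}
There is an effective cycle \(Y\) such that \(-K-Y\) is nef and \(h^1(-K)=q(Y)\).
\end{lemma}

\begin{proof}
Start with \(D=0\). Whenever \(k=(K+D)E_i\) is positive for some \(i\), replace \(D\) by \(D+E_i\). This step increases \(q(D)\) by \(k-1\ge0\). By the exact sequence
\[
 0\to\cO_V(-K-D-E_i)\to\cO_V(-K-D)\to\cO_{\mathbb{P}^1}(-k)\to0,
\]
it decreases \(h^1(-K-D)\) by the same amount. Hence at every stage \(q(D)\ge0\) and
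\[
 q(D)+h^1(-K-D)=h^1(-K).
\]
By negative definiteness only finitely many cycles have \(q\ge0\), so the process stops at a cycle \(Y\). Then \(-K-Y\) is nef, and \(h^1(-K-Y)=0\) by (R2).
\end{proof}

We fix such a cycle \(Y\). The divisor \(-Y=K+(-K-Y)\) is nef as well. By (R3), either \(Y=0\) or \(Y\ge E\).

\section{A cohomological bound from a smooth curve}
\label{sec:bound}

This section proves the following estimate.

\begin{proposition}\label{prop:bound}
If \(\Gamma\) has at least two nodes and some coefficient of \(Y\) equals one, then
\[
 h^1(\Theta_V)\le h^1(-K)+n.
\]
\end{proposition}

Assume these hypotheses. Choose a smooth point \(c\) of \(E\) on a component whose coefficient in \(Y\) is one. Let \(C\subset V\) be a closed analytic disc that meets \(E\) transversally at \(c\) and nowhere else. Put
\[
 \cL=\cO_V(-K-E),\qquad \cT=\Theta_V(-\log(E+C)).
\]
Thus \(\cT\) is the rank two bundle of vector fields tangent to \(C\) and to all the \(E_i\), and \(\det\cT=\cL(-C)\).

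Let \(A\) be the rational combination of the \(E_i\) with \((C+A)E_i=0\) for all \(i\). Its coefficients are positive by (R3), and a positive integral multiple of \(C+A\) is principal by (R2). So there is a holomorphic function \(h\) on \(V\) with
\[
 \operatorname{div}(h)=m_0C+\sum_{i=1}^n m_iE_i,\qquad m_0,m_1,\dots,m_n>0.
\]

\begin{lemma}\label{lem:euler}
No vector field \(\xi\in H^0(\cT)\) satisfies \(\xi(h)=h\).
\end{lemma}

\begin{proof}
Suppose that \(\xi(h)=h\). Number the components so that \(E_1,\dots,E_k\), with \(k\ge2\), is the path in \(\Gamma\) from one node to another. For \(1\le i<k\), take coordinates \((u,v)\) at the point \(P_i=E_i\cap E_{i+1}\) with \(E_i=(u=0)\) and \(E_{i+1}=(v=0)\). Write
\[
 \xi=a\,v\partial_v+b\,u\partial_u,
\]
and let \(a_i,b_i\) be the values of the holomorphic functions \(a,b\) at \(P_i\). These are the eigenvalues of \(\xi|_{E_i}\) and \(\xi|_{E_{i+1}}\), respectively, at their zero \(P_i\). Near \(P_i\), the function \(h\) is a unit times \(u^{m_i}v^{m_{i+1}}\). Evaluating \(\xi(h)/h=1\) at \(P_i\) gives \(m_{i+1}a_i+m_ib_i=1\), that is,
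\begin{equation}\label{eq:edge}
 \frac{a_i}{m_i}+\frac{b_i}{m_{i+1}}=\frac{1}{m_im_{i+1}}.
\end{equation}

On each of \(E_1\) and \(E_k\), the field \(\xi\) restricts to a vector field on \(\mathbb{P}^1\) with at least three zeros. Hence \(a_1=b_{k-1}=0\). For \(1<i<k\), the restriction to \(E_i\) vanishes at \(P_{i-1}\) and \(P_i\). It is therefore a constant multiple of \(z\partial_z\), in a coordinate \(z\) that sends these points to \(0\) and \(\infty\), and so \(b_{i-1}+a_i=0\). Consequently the left sides of \eqref{eq:edge} for \(1\le i<k\) add up to zero, while the right sides are positive.
\end{proof}

The next lemma is where the coefficient one is used.

\begin{lemma}\label{lem:curve}
We have \(h^1(\cL(-C))=h^1(\cL)\).
\end{lemma}

\begin{proof}
We have \(Y\ge E\), with equality near \(c\). By (R2), the nef bundles \(\cO_V(-Y)\) and \(\cO_V(-K-Y)\) have global sections \(g\) and \(\sigma\) that generate them at \(c\). Then \(g\) is a function that vanishes on \(E\) and restricts to a local coordinate on \(C\), and \(\sigma\) is a section of \(\cL\) that does not vanish at \(c\). Every germ of a section of \(\cL|_C\) at \(c\) is thus the restriction of \(\varphi(g)\sigma\) for a convergent power series \(\varphi\). So \(H^0(\cL)\to H^0(\cL|_C)\) is onto. Since \(H^1(\cL|_C)=0\), the claim follows from the sequence \(0\to\cL(-C)\to\cL\to\cL|_C\to0\).
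\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
The logarithmic form \(dh/h\) is a section of the dual bundle of \(\cT\). It vanishes at no point of \(E\), because its residues \(m_i\) are nonzero. After shrinking \(V\), the map \(\xi\mapsto\xi(h)/h\) is therefore a surjection \(\cT\to\cO_V\), and its kernel is isomorphic to \(\det\cT\):
\[
 0\to\cL(-C)\to\cT\to\cO_V\to0.
\]
Here \(H^1(\cO_V)=0\), and \(H^0(\cT)\to H^0(\cO_V)\) is not onto by Lemma~\ref{lem:euler}. With Lemma~\ref{lem:curve}, this gives
\begin{equation}\label{eq:key}
 h^1(\cT)\le h^1(\cL)-1.
\end{equation}

The quotient \(\Theta_V/\cT\) is the direct sum of the normal bundles of \(C\) and of the \(E_i\). The first has \(h^1=0\), and the others have \(h^1=-E_i^2-1=KE_i+1\). Hence
\begin{equation}\label{eq:theta}
 h^1(\Theta_V)\le h^1(\cT)+KE+n.
\end{equation}
The quotient \(\cO_V(-K)/\cL\) is \(\cO_E(-K)\), which has \(h^0-h^1=1-KE\) by Riemann--Roch. Since \(H^2(\cL)=0\), the cohomology sequence gives
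\begin{equation}\label{eq:L}
 h^1(\cL)\le h^1(-K)+1-KE.
\end{equation}
Adding \eqref{eq:key}, \eqref{eq:theta} and \eqref{eq:L} proves the proposition.
\end{proof}

\section{A rounding argument in the diagonal lattice}
\label{sec:lattice}

By a \emph{diagonal embedding} of \(\Gamma\) we mean \(n\) integer-valued linear forms \(x_1,\dots,x_n\) on the group of cycles such that
\[
 DD'=-\sum_{j=1}^n x_j(D)x_j(D'),\qquad KD=-\sum_{j=1}^n x_j(D)
\]
for all cycles \(D,D'\). We call the \(x_j(D)\) the \emph{coordinates} of \(D\), to distinguish them from its coefficients \(D_i\). In these terms
\begin{equation}\label{eq:diagonal}
 \chi(D)=\sum_j\frac{x_j(D)(x_j(D)+1)}{2},\qquad
 q(D)=n-\sum_j\frac{(x_j(D)+1)(x_j(D)+2)}{2}.
\end{equation}
Every term in both sums is a nonnegative integer. If \(\chi(D)=1\), then exactly one coordinate of \(D\) lies in \(\{1,-2\}\), and the others lie in \(\{0,-1\}\).

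\begin{proposition}\label{prop:lattice}
If \(\Gamma\) has a diagonal embedding, then \(h^1(-K)\le n\). If equality holds, then some coefficient of \(Y\) equals one.
\end{proposition}

\begin{proof}
The inequality follows from Lemma~\ref{lem:Y} and \eqref{eq:diagonal}. Equality means that
\begin{equation}\label{eq:cube}
 x_j(Y)\in\{-1,-2\}\quad\text{for all }j.
\end{equation}
Assume this. Then \(Y\ne0\), so \(Y\ge E\). Suppose that no coefficient of \(Y\) equals one, so that all coefficients of \(W=Y-E\) are positive. We construct a cycle \(Z\ge E\) whose coordinates all lie in \(\{0,-1\}\). Then \(\chi(Z)=0\), contrary to (R1).

We first describe the forms \(x_j\). Since \(\chi(E_i)=1\), each \(E_i\) has at most one positive coordinate, and that coordinate equals one. Two distinct components cannot be positive in the same coordinate: all their other coordinates are nonpositive, so their intersection number would be negative. Thus each \(x_j\) has one of the two shapes
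\[
 \text{(a)}\quad x_j(D)=-D_{i_1}-\dots-D_{i_s},
 \qquad\qquad
 \text{(b)}\quad x_j(D)=D_p-D_{i_1}-\dots-D_{i_s},
\]
where the indices \(i_1,\dots,i_s\) may repeat. Now use \eqref{eq:cube} and \(Y\ge2E\). In shape (a) they force \(s=1\) and \(W_{i_1}=1\), and then \(x_j(E)=-1\). In shape (b) they force \(s\ge1\), and then \(x_j(E)=1-s\le0\). Since \(\chi(E)=1\), exactly one form has shape (b) with \(s=3\), and all other forms of shape (b) have \(s=1\) or \(s=2\).

Take the form with \(s=3\), and let \(N\) be the smallest power of two that does not divide all of the positive integers \(W_{i_1},W_{i_2},W_{i_3}\). Then \(N\ge2\). Define \(Z\ge E\) and remainders \(r_i\) by
\[
 Z_i=\lceil W_i/N\rceil,\qquad NZ_i=W_i+r_i,\qquad 0\le r_i\le N-1.
\]
By the choice of \(N\), the remainders \(r_{i_1},r_{i_2},r_{i_3}\) belonging to the form with \(s=3\) lie in \(\{0,N/2\}\) and are not all zero.

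A form of shape (a) has \(x_j(Z)=-\lceil 1/N\rceil=-1\). For a form of shape (b), put \(R=r_{i_1}+\dots+r_{i_s}\). Then
\[
 Nx_j(Z)=x_j(W)+r_p-R,\qquad x_j(W)=x_j(Y)+s-1,
\]
and these quantities lie in the following intervals:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 s & x_j(W) & R & Nx_j(Z)\\ \hline
 1 & [-2,-1] & [0,\,N-1] & [-N-1,\,N-2]\\
 2 & [-1,0] & [0,\,2N-2] & [-2N+1,\,N-1]\\
 3 & [0,1] & [N/2,\,3N/2] & [-3N/2,\,N/2]
\end{array}
\]
In every row \(-2N<Nx_j(Z)<N\). Hence \(x_j(Z)\in\{0,-1\}\) for all \(j\), as required.
\end{proof}

\section{Rational homology disk smoothings}
\label{sec:qhd}

We recall the two results on smoothings that we need. In the first, the embedding comes from Donaldson's theorem~\cite{Donaldson}, applied to the resolution glued to the Milnor fiber with reversed orientation. The classification of embeddings in \cite{SSW} plays no part in it.

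\begin{theorem}[Stipsicz--Szab\'o--Wahl {\cite[Definition~1.1, Propositions~1.4 and~2.4]{SSW}}]\label{thm:SSW}
A normal surface singularity with a \QHDS is rational, and the graph of its minimal resolution has a diagonal embedding.
\end{theorem}

The second result is Wahl's~\cite[Theorem~3.13]{Wahl1981}, completed by work of Greuel, Looijenga and Steenbrink. We quote it from \cite[Theorem~1.1]{Wahl2015}, inserting \(h^1(\cO_V)=0\) and the topological Euler characteristic \(n+1\) of \(E\).

\begin{theorem}[Wahl]\label{thm:Wahl}
Let \(\mathcal{X}\to\Delta\) be a smoothing of a rational surface singularity \((X,0)\), with Milnor number \(\mu\). Let \(\tau\) be the dimension of the corresponding smoothing component of the semiuniversal base, and let \(\alpha\ge0\) be the length of the cokernel of \(\omega^*_{\mathcal{X}/\Delta}\otimes\cO_X\to\omega_X^*\). Then
\[
 \mu=\alpha+n-h^1(-K),\qquad
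 \tau=2\alpha+h^1(\Theta_V)-2h^1(-K).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \((X,0)\) have a \QHDS, and suppose that its graph \(\Gamma\) has at least two nodes. By Theorem~\ref{thm:SSW}, the singularity is rational and \(\Gamma\) has a diagonal embedding. Theorem~\ref{thm:Wahl} with \(\mu=0\) gives
\[
 h^1(-K)=n+\alpha\ge n,\qquad \tau=h^1(\Theta_V)-2n.
\]
By Proposition~\ref{prop:lattice}, \(h^1(-K)=n\) and \(Y\) has a coefficient one. Proposition~\ref{prop:bound} now gives \(h^1(\Theta_V)\le2n\), so \(\tau\le0\). This is impossible, because a smoothing component parametrizes both \((X,0)\) and smooth fibers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wahl}]
We follow \cite[\S5]{BPSS}. A rational singularity with a linear graph is a cyclic quotient. By Theorem~\ref{thm:main}, any other graph that occurs is star-shaped, and so it appears in \cite[Theorems~1.4 and~1.6]{BS}. All singularities with those graphs are weighted homogeneous; see Laufer~\cite{Laufer1973} and Wahl~\cite[proof of Corollary~8.2]{Wahl2011}.
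\end{proof}

\end{document}
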